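\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Jac}{\operatorname{Jac}}

\title[The Bernoulli property with higher dimensional center]{The Bernoulli property for derived from Anosov diffeomorphisms with higher dimensional center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $C^2$ volume preserving, accessible and center bunched derived from Anosov diffeomorphism of $\T^d$ is Bernoulli whenever its center bundle, of any dimension, is a dominated sum of lines. A Lyapunov exponent may vanish, and no center-stable or center-unstable foliation is assumed to exist, let alone to be absolutely continuous. This extends a theorem of Ponce, Tahzibi and Var\~ao on $\T^3$. The same conclusion holds on any closed manifold if the diffeomorphism has a hyperbolic periodic point.

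The proof couples unstable manifolds so that orbits stay together for a time that is finite but has infinite expectation.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth volume preserving system, the Kolmogorov property is often within reach of Hopf's argument. The Bernoulli property is harder to obtain. The geometric method of Ornstein and Weiss \cite{OW} derives it from the Kolmogorov property in hyperbolic situations, and Pesin \cite{Pe} carried this out whenever no Lyapunov exponent vanishes. With zero exponents the implication can fail, even under partial hyperbolicity. This was shown by Katok \cite{Ka} and, in dimension four, by Kanigowski, Rodriguez Hertz and Vinhage \cite{KRV}.

Burns and Wilkinson \cite{BW} proved that accessible, center bunched, volume preserving $C^2$ diffeomorphisms are Kolmogorov, and Burns asked whether they are Bernoulli \cite[Question 11.11]{Ha}. Zero exponents can be removed by $C^1$ perturbation \cite{ACW}, but for a given map with a zero exponent the known results need further structure. Ponce, Tahzibi and Var\~ao \cite{PTV} treated Kolmogorov derived from Anosov diffeomorphisms of $\T^3$, assuming that the center-stable or the center-unstable foliation, according to the linearization, is absolutely continuous. Their theorem extends to $\T^d$ when the center is one dimensional and the strong foliations are quasi-isometric. Ponce \cite{Po} treated Lyapunov stable centers, again under absolute continuity. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKR} proved that exponential mixing implies the Bernoulli property. Several classes of skew products are handled in \cite{DK,DQ,Dou}.

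\subsection{Statement of results}

Here the center has arbitrary dimension, and we assume neither absolute continuity nor a rate of mixing. A partially hyperbolic diffeomorphism of $\T^d$ is \emph{derived from Anosov} if it is homotopic to a hyperbolic automorphism. The other standard terms are recalled in Section~\ref{s:prelim}.

\begin{maintheorem}\label{t:A}
Let $f:\T^d\to\T^d$ be a $C^2$ volume preserving derived from Anosov diffeomorphism that is accessible and center bunched. Suppose that
\begin{enumerate}
\item the center bundle is a dominated sum of one dimensional bundles, or
\item $f$ is not a $C^1$ limit of diffeomorphisms with a homoclinic tangency.
\end{enumerate}
Then $f$ is Bernoulli.
\end{maintheorem}

Section~\ref{s:example} gives a map covered by Theorem~\ref{t:A} that has a zero exponent and admits no partially hyperbolic splitting with one dimensional center.

On $\T^3$, center bunching and condition (1) are automatic. Moreover, a $C^2$ volume preserving derived from Anosov diffeomorphism of $\T^3$ is accessible or Anosov \cite{HU,GS,HS}. So Theorem~\ref{t:A} contains the main theorem of \cite{PTV}, with both of its hypotheses removed.

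\begin{corollary}
Every $C^2$ volume preserving derived from Anosov diffeomorphism of $\T^3$ is Bernoulli.
\end{corollary}

Conditions (1) and (2) are used only to place a zero exponent in the following situation. We write $m$ for the invariant volume on the closed connected manifold $M$.

\begin{definition}
A \emph{dominated zero line} is the middle bundle $L$ of a dominated splitting $TM=E\oplus L\oplus F$ with $\dim L=1$ and $\int\log\|Df|L\|\,dm=0$. It is \emph{neutral} if $\sup_{x\in M,\,n\in\mathbb Z}\|Df^n|L(x)\|<\infty$.
\end{definition}

The bundles $E$ and $F$ need not be uniformly hyperbolic. Our second result says that a zero line which is not neutral is contracted summably along many orbit segments. It is our substitute for absolute continuity.

\begin{maintheorem}\label{t:B}
Let $f:M\to M$ be a $C^2$ volume preserving, accessible, center bunched partially hyperbolic diffeomorphism with a dominated zero line $L$ that is not neutral. For every $\alpha>0$ there is $R$ such that, for $m$-almost every $x$,
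\[
\sum_{k=0}^{n}\|Df^k|L(f^{-n}x)\|^{\alpha}\le R\qquad\text{for infinitely many } n\ge0 .
\]
\end{maintheorem}

\subsection{Technical considerations}

To verify the very weak Bernoulli property one has to couple two unstable manifolds so that coupled orbits are close most of the time. In \cite{OW,Pe,PTV} this is done once and for all by a holonomy. We let the orbits separate and then couple them again. Theorem~\ref{t:B} implies that each attempt lasts for a time of infinite mean, so the time spent between attempts has zero density. Repeated coupling of unstable discs goes back to Young \cite{Yo} and Dolgopyat \cite{Dol}. The null recurrence that we exploit is familiar for random maps with zero exponent, see \cite{GHL,HK}.

For Theorem~\ref{t:B} we show that the derivative along $L$ is unbounded at almost every point of \emph{every} disc tangent to $F$. Otherwise a construction in the style of Patterson \cite{Pa} gives a conformal measure, and an entropy estimate shows that it is absolutely continuous along both strong foliations. A version of the julienne argument of \cite{BW} then shows that it has bounded density, which forces $L$ to be neutral. Conformal measures appear in a similar way, as an obstruction to expansion, in the work of Deroin, Kleptsyn and Navas on circle actions \cite{DKN}.

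\subsection{Generalization to other manifolds}

The homotopy class serves only to exclude a neutral line. The general statement is the following.

\begin{maintheorem}\label{t:C}
Under the hypotheses of Theorem~\ref{t:B}, $f$ is Bernoulli.
\end{maintheorem}

A hyperbolic periodic point also excludes a neutral line. Hence, on any closed manifold, the question of Burns has a positive answer for accessible $C^2$ maps that satisfy (1) or (2) and have such a point. We do not settle the question in full: neutral lines, undominated zero exponents and multiple zero exponents are not treated. For $d\ge4$ we assume accessibility, so we do not recover the non-accessible case of the higher dimensional statement in \cite{PTV}.

\section{Preliminaries}\label{s:prelim}

The letters $C$ and $c$ denote positive constants that may change from line to line. The Riemannian volume of a subset $D$ of a submanifold is written $|D|$. We scale the metric so that unit balls are as small as needed, and we normalize $m(M)=1$.

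\subsection{Partially hyperbolic dynamics}

A diffeomorphism $f$ is \emph{partially hyperbolic} if there are an invariant splitting $TM=E^s\oplus E^c\oplus E^u$, a metric, and continuous positive functions $\nu,\hat\nu<1$ and $\gamma,\hat\gamma$ such that, for unit vectors $v^*\in E^*$,
\[
\|Dfv^s\|<\nu<\gamma<\|Dfv^c\|<\hat\gamma^{-1}<\hat\nu^{-1}<\|Dfv^u\| .
\]
It is \emph{center bunched} if one can take $\max(\nu,\hat\nu)<\gamma\hat\gamma$. The strong foliations are $\F^s$ and $\F^u$, and $\F^*_t(x)$ is the open ball of radius $t$ in the leaf of $x$. The map is \emph{accessible} if any two points are joined by finitely many arcs of strong leaves. We use three known results.

\begin{itemize}
\item A $C^2$ volume preserving, accessible, center bunched diffeomorphism is Kolmogorov \cite{BW}.
\item A $C^2$ volume preserving Kolmogorov diffeomorphism without zero exponents is Bernoulli \cite{Pe}.
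\item Under condition (2) of Theorem~\ref{t:A}, an ergodic measure has at most one zero exponent. If it has one, the splitting into negative, zero and positive exponents extends to a dominated splitting on its support \cite[Corollary 1.3]{Cr}.
\end{itemize}

\subsection{Measures that are regular along a foliation}

Let $*\in\{s,u\}$. A finite measure $\mu$ is \emph{regular along $\F^*$} if there is $K$ such that, for all Borel $h\ge0$,
\begin{equation}\label{e:reg}
\int\!\!\int_{\F^*_1(x)}h(x,y)\,dy\,d\mu(x)\le K\int\!\!\int_{\F^*_1(x)}h(y,x)\,dy\,d\mu(x).
\end{equation}
Here $dy$ is leaf volume. It suffices to test continuous $h$ with compact support in $\{(x,y):y\in\F^*_1(x)\}$, so the property passes to weak limits when $K$ is fixed. In foliation boxes, $m$ has conditional densities on strong plaques that are bounded above and below. Hence $m$ is regular along both strong foliations. So is $wm$ along $\F^*$, if $w(y)\le Cw(x)$ for $y\in\F^*_1(x)$. A special case of \eqref{e:reg} is
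\begin{equation}\label{e:transport}
\int_{U}|U'\cap\F^*_1(x)|\,d\mu(x)\le K\int_{U'}|U\cap\F^*_1(x)|\,d\mu(x).
\end{equation}

\subsection{The very weak Bernoulli property}

A finite partition $\mathcal Q$ is \emph{very weak Bernoulli} if for every $\varepsilon>0$ there is $n$ with the following property. The law of $(\mathcal Q(f^kx))_{1\le k\le n}$ can be coupled with its conditional law given $\bigvee_{k\ge0}f^k\mathcal Q$ so that the expected proportion of disagreements, averaged over the past, is less than $\varepsilon$. Such a partition generates a Bernoulli factor. An increasing limit of Bernoulli factors is Bernoulli, and a root of a Bernoulli system is Bernoulli \cite{Or,OW}.

\subsection{Dominated zero lines}

From here to the end of \S\ref{s:construction}, $f$ satisfies the hypotheses of Theorem~\ref{t:B}. Put
\[
\phi=\log\|Df|L\|,\qquad S_n=\log\|Df^n|L\|\quad(n\in\mathbb Z).
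\]
It suffices to prove Theorems~\ref{t:B} and~\ref{t:C} for a positive power of $f$. So we assume that, for some $\chi>0$,
\[
\|Df|E\|\le e^{\phi-3\chi},\qquad \|Dfv\|\ge e^{\phi+3\chi}\|v\|\quad(v\in F).
\]
The three bundles are $\theta$-H\"older for some $\theta\in(0,1]$. It also suffices to consider small $\alpha$. We fix $0<\alpha\le\theta$ with $\alpha\|\phi\|_\infty\le\theta\chi$ and put
\[
Z_n=\sum_{k=0}^ne^{\alpha S_k}.
\]
Birkhoff sums of mean zero are recurrent \cite{At}, so $Z_n\to\infty$ $m$-almost everywhere.

An \emph{$F$-disc} is a $C^1$ disc of dimension $\dim F$ tangent to $F$. If a manifold $W$ makes a small angle $\beta$ with $F$, then $f^kW$ makes an angle at most $C\beta e^{-3\chi k}$ with $F$. By continuity there is a small $\delta>0$ such that a path of length $l$ in $f^nW$ has a preimage in $f^kW$, $0\le k\le n$, of length at most
\begin{equation}\label{e:pull}
l\,e^{S_k(x)-S_n(x)-2\chi(n-k)},
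\end{equation}
provided that its preimages stay $10\delta$-close to the orbit of $x$. In each use, one endpoint follows the orbit of $x$ and the bound \eqref{e:pull} is small. The proviso then follows by continuity along the path.

\subsection{Unstable partitions}

Almost every $x$ has a Pesin unstable manifold $W(x)$, tangent to $F$. By \cite{LS,LY} there is a measurable partition $\xi$ with the following properties.
\begin{itemize}
\item The partitions $f^{-n}\xi$ increase to the partition into points.
\item The atom $\xi(x)$ is a bounded neighborhood of $x$ in $W(x)$, and $f^{-k}(\xi(x))$ has leaf diameter $O_x(e^{-\chi k})$. Every compact subset of $W(x)$ lies in $(f^j\xi)(x)$ for large $j$.
\item The conditional measure $m_X$ on an atom $X$ has a positive density $\rho_X$, and $\rho_X(y)/\rho_X(x)=\prod_{k\ge1}J(f^{-k}x)/J(f^{-k}y)$, where $J=|\det Df|F|$.
\item The partition $\bigwedge_nf^n\xi$ is the Pinsker partition. It is trivial here, since $f$ is Kolmogorov.
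\end{itemize}
Each $f^j\xi$ has the same properties.

\section{Proof of Theorem \ref{t:B}}

\subsection{Rigidity of regular measures}

This subsection is the only place, apart from the Kolmogorov property, where accessibility and center bunching are used.

\begin{proposition}\label{p:rigid}
If a probability measure $\mu$ is regular along $\F^s$ and $\F^u$, then $C^{-1}m\le\mu\le Cm$ for some $C$.
\end{proposition}

\begin{proof}
Let $\delta_0$ be small and $y\in\F^s_{\delta_0}(x)$. We first show that, uniformly for small $r$,
\begin{equation}\label{e:balls}
\mu(B(x,r))\le C\mu(B(y,Cr)).
\end{equation}
Let $\nu_k,\gamma_k,\Gamma_k$ be the products of $\nu,\gamma,\hat\gamma^{-1}$ over $x,\dots,f^{k-1}x$. Center bunching gives $\nu_k\Gamma_k\le\kappa^k\gamma_k$ for some $\kappa<1$. Let $n$ be the first integer with $\nu_n\le r\gamma_n$. Then $r\Gamma_k\le\min(C\kappa^k,rC^k)$ for $k\le n$, so these radii are uniformly small and decay exponentially. For $o\in\{x,y\}$ put
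\[
\mathcal J(o,t)=\{z: d(f^kz,f^ko)\le t\Gamma_k\text{ for }0\le k\le n\},
\]
and put $v=(r\Gamma_n)^{\dim E^u}/|\det Df^n|E^u(x)|$.

\emph{Unstable slices.} Take a locally invariant family of $C^1$ plaques tangent to $E^s\oplus E^c$ at their centers \cite[Theorem 5.5]{HPS}. If $x'\in B(x,r)$, then $\F^u_{Cr}(x')$ meets the plaque of $x$ at a point $z\in\mathcal J(x,Cr)$. For a suitable $C_1$, the set $f^{-n}\F^u_{r\Gamma_n}(f^nz)$ lies in $\mathcal J(x,C_1r)$. By bounded distortion its volume is at least $cv$.

In the other direction, for each fixed $C_2$, any local unstable leaf meets $\mathcal J(y,C_2r)$ in a set of volume at most $Cv$. Indeed, the $k$-th image of this set has leaf diameter $O(r\Gamma_k)$, and the unstable Jacobians of $f^n$ at $x$ and $y$ are comparable. So \eqref{e:transport} gives
\begin{equation}\label{e:uslices}
\begin{aligned}
v\,\mu(B(x,r))&\le Cr^{\dim E^u}\mu(\mathcal J(x,C_1r)),\\
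r^{\dim E^u}\mu(\mathcal J(y,C_2r))&\le Cv\,\mu(B(y,(C_2+1)r)).
\end{aligned}
\end{equation}

\emph{Stable slices.} Let $z\in\mathcal J(x,C_1r)$. We write $k$-th iterates with a subscript $k$, in the exponential chart at $f^kx$. Choose $z'\in\F^s_{C\delta_0}(z)$ with $z'_0-y_0\in E^c(x)\oplus E^u(x)$, and set
\[
w_k=(z'_k-y_k)-(z_k-x_k).
\]
The stable component satisfies $|w_0^s|\le Cr$. Also $|w_n|\le|z'_n-z_n|+|y_n-x_n|\le C\nu_n\le Cr\gamma_n$. Since $f$ is $C^2$, its second difference on the parallelogram with vertices $x_k$, $y_k$, $z_k$, $y_k+z_k-x_k$ is $O(\nu_k\,r\Gamma_k)=O(r\gamma_k)$. Therefore
\[
w_{k+1}=Df(f^kx)w_k+O(\delta_0|w_k|)+O(r\gamma_k).
\]
Let $\Omega=\max_{k\le n}\gamma_k^{-1}\max(|w_k^s|,|w_k^c|,|w_k^u|)$. Read the recursion forward for the stable component and backward for the other two. If $\delta_0$ is small, this gives $\Omega\le\kappa'\Omega+Cr$ with $\kappa'<1$. Thus $|w_k|\le Cr\gamma_k$, and so $\F^s_r(z')\subset\mathcal J(y,C_2r)$ for a suitable $C_2$. Any local stable leaf meets $\mathcal J(x,C_1r)$ in volume $O(r^{\dim E^s})$. Hence \eqref{e:transport} gives
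\[
\mu(\mathcal J(x,C_1r))\le C\mu(\mathcal J(y,C_2r)).
\]
With \eqref{e:uslices} this proves \eqref{e:balls}. Using $f^{-1}$, we get \eqref{e:balls} for $y\in\F^u_{\delta_0}(x)$ as well.

\emph{Conclusion.} The points joined to a base point by at most $j$ strong arcs of length at most $\delta_0/2$ form a compact set. By Baire's theorem, one of these sets has interior. Every point is joined to that interior by a path of strong arcs, and such a path persists when the point moves slightly. By compactness, any two points are joined by a bounded number of short arcs. So \eqref{e:balls} holds for all $x,y\in M$, with a larger $C$. Integrating it against $m$, once in $y$ and once in $x$, gives $cr^{\dim M}\le\mu(B(x,r))\le Cr^{\dim M}$ for all $x$ and all small $r$. The proposition follows by differentiation of measures.
\end{proof}

\subsection{Finite time holonomies}

Fix a smooth bundle $V$ complementary to $F$. For nearby points write $x\sim y$ if the velocity of the short geodesic between them lies in $V$ at its midpoint. This symmetric relation is a smooth submanifold of $M\times M$, with tangent space $\{(v,v'):v-v'\in V\}$ along the diagonal.

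The implicit function theorem gives the following \emph{local projection}. Let $\Sigma,\Sigma'$ have dimension $\dim F$ and make a small angle $\beta$ with $F$. Let $x\in\Sigma$ and $y'\in\Sigma'$ be at a small distance $l$, with $y'$ at distance more than $Cl$ from $\partial\Sigma'$. Then there is a locally unique $y\in\Sigma'$ with $x\sim y$, at leaf distance $O(l)$ from $y'$. The derivative of $x\mapsto y$ is an isometry up to $O(\beta+l^\theta)$. It depends smoothly on the two points and the two tangent spaces.

Two discs $W,W'$ of dimension $\dim F$ are \emph{$r$-close} if they make angle at most $r^\theta$ with $F$ and there is a diffeomorphism $H_0:W\to W'$ with $H_0x\sim x$ and $d(x,H_0x)\le r$. For instance, an $F$-disc and its translate in a chart by a vector of length $cr$ are $r$-close, after trimming near their boundaries. The next lemma concerns points whose distance to the boundary is a large multiple of $r$. Only such points occur in the applications.

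\begin{lemma}\label{l:hol}
There is $p>0$ with the following property. Let $R\ge2$, $r\le R^{-p}$ and $\varepsilon=r^{\theta/2}$, and let $W,W'$ be $r$-close. Then there are injective $C^1$ maps $H_n:W\cap\{Z_n<R\}\to W'$ such that:
\begin{enumerate}
\item[(a)] The map $f^nH_nf^{-n}$ is a local projection, and $|\log\Jac H_n|\le\varepsilon$. For $0\le k\le n$,
\[
d(f^kx,f^kH_nx)\le\varepsilon,\qquad |S_k(x)-S_k(H_nx)|\le\varepsilon .
\]
\item[(b)] The maps $H'_n$ obtained by exchanging $W$ and $W'$ are inverse to the $H_n$ wherever the compositions are defined.
\item[(c)] If $W,W'$ are $F$-discs and $Z_{n+1}(x)<R$, then
\[
\sum_{k=0}^{n+1}d(f^kH_nx,f^kH_{n+1}x)^\theta+\Big|\log\frac{\Jac H_{n+1}(x)}{\Jac H_n(x)}\Big|\le\varepsilon e^{\alpha S_n(x)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_j=f^jx$ and $y_0=H_0x$. Let $y_{j+1}\in f^{j+1}W'$ be the local projection of $x_{j+1}$ near $fy_j$, and set $H_jx=f^{-j}y_j$. We prove by induction on $j$ that these points exist and that, with $S_k=S_k(x)$ and $k\le j$,
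\begin{equation}\label{e:shadow}
d(x_j,y_j)\le Cre^{S_j},\qquad d(f^kH_{j-1}x,f^kH_jx)\le Cre^{S_k-2\chi(j-k)} .
\end{equation}
The second bound follows from the first and \eqref{e:pull}. The same estimate shows that the boundary is never reached. Summing over $j$ gives $d(x_k,f^kH_jx)\le Cre^{S_k}$.

For the first bound, let $l_j$ be the sum of the norms of the $E$- and $L$-components of $\exp_{x_j}^{-1}y_j$. It is comparable to $d(x_j,y_j)$, because $x_j\sim y_j$. Put $\beta_j=Cr^\theta e^{-3\chi j}$. The correction from $fy_j$ to $y_{j+1}$ has length $O(l_j)$ and makes angle $O(l_j^\theta+\beta_j)$ with $F(x_{j+1})$. Hence
\[
l_{j+1}\le e^{\phi(x_j)}\big(1+C(l_j^\theta+\beta_j)\big)\,l_j .
\]
Since $e^{\theta S_j}\le R^{\theta/\alpha}e^{\alpha S_j}$, the induction hypothesis gives $\sum_j(l_j^\theta+\beta_j)\le Cr^\theta R^{1+\theta/\alpha}$. For large $p$ this is much smaller than $\varepsilon$, and the induction closes.

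We have
\begin{equation}\label{e:jac}
\Jac H_n(x)=\frac{|\det Df^n|T_xW|}{|\det Df^n|T_{H_nx}W'|}\;\Jac(f^nH_nf^{-n})(x_n).
\end{equation}
So the quantities in (a) are all $O\big(\sum_k((re^{S_k})^\theta+\beta_k)\big)$, which proves (a).

For $F$-discs the determinants in \eqref{e:jac} are products of values of the H\"older function $J$, and the last factor is $1+O(l_n^\theta)$. By \eqref{e:shadow}, the left side of (c) is at most
\[
Cr^\theta R^{\theta/\alpha}\sum_{k\le n+1}e^{\alpha S_k-2\theta\chi(n-k)}\le Cr^\theta R^{\theta/\alpha}e^{\alpha S_n}.
\]
Here we used $\alpha\|\phi\|_\infty\le\theta\chi$. This proves (c).

Finally let $y=H_nx$. Then $Z_n(y)<2R$, and for large $p$ the construction also applies to $y$. Let $\tilde x_k\in f^kW$ be the local projection of $f^ky$ near $x_k$. The points $f\tilde x_k$ and $\tilde x_{k+1}$ are at leaf distance $O(re^{S_k})$. By local uniqueness, $(\tilde x_k)$ is the sequence that defines $H'_ny$. Since $\tilde x_n=x_n$, we get $H'_ny=x$. This gives (b) and injectivity.
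\end{proof}

\subsection{Expansion on every disc}

\begin{proposition}\label{p:rise}
On every $F$-disc $D$, almost every point satisfies $\sup_{n\ge0}S_n=+\infty$.
\end{proposition}

\begin{proof}
Suppose that $S_n\le C_0$ for all $n\ge0$ on a compact set $D'$ of positive volume in the interior of $D$. We may assume that $D$ is a small graph in a chart. We shall construct a probability measure $\mu$, regular along both strong foliations, with
\begin{equation}\label{e:conf}
f_*(e^{\alpha\phi}\mu)=\mu .
\end{equation}
By Proposition~\ref{p:rigid}, $u=\log(d\mu/dm)$ is then bounded, and \eqref{e:conf} says that $\alpha\phi=u\circ f-u$ almost everywhere. So the continuous functions $S_n$ are uniformly bounded and $L$ is neutral, a contradiction.

\smallskip
\emph{Step 1: the measure.} Let $b$ be large and $r=b^{-p}$. Let $q$ be the probability density on $M$ proportional to $e^{-d(\cdot,D)/r}$. Then $q\le Cr^{-\dim M}$, and $q\ge cr^{-\operatorname{codim}D}$ within distance $r$ of $D$. Put
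\[
S_n^*=\max_{0\le k\le n}S_k,\qquad w_n=q\,e^{\alpha S_n-(1+\alpha)S_n^*}\le q .
\]
Apply Lemma~\ref{l:hol} to $D$ and its transverse translates of size at most $cr$. By Fubini's theorem,
\[
\int_{\{Z_n<2b\}}q\,dm\ge c\,|D'\cap\{Z_n<b\}|,\qquad
\int w_n\,dm\ge c\int_{D'\cap\{Z_n<b\}}e^{\alpha S_n},
\]
with $c$ independent of $b$ and $n$. Since $Z_n\to\infty$ $m$-almost everywhere, the first inequality shows that $Z_n\to\infty$ almost everywhere on $D'$. The second then gives $\sum_n\int w_n\,dm\ge c|D'|(b-e^{\alpha C_0})$. So we can choose $N=N(b)$ with $\Theta:=\sum_{n<N}\int w_n\,dm\ge cb$. Put
\[
\mu_b=\frac1\Theta\sum_{n<N}f^n_*(w_nm),
\]
and let $\mu$ be a weak limit of $\mu_b$ along a sequence $b\to\infty$. We have
\[
0\le w_ne^{\alpha\phi\circ f^n}-w_{n+1}\le Cq\,(e^{-S_n^*}-e^{-S_{n+1}^*}).
\]
The right side telescopes, so $\|f_*(e^{\alpha\phi}\mu_b)-\mu_b\|\le C/\Theta$. This proves \eqref{e:conf}.

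\smallskip
\emph{Step 2: regularity along $\F^u$.} The function $\log q$ is $r^{-1}$-Lipschitz and $\phi$ is H\"older. So for $n\ge C\log b$, the density $w_n\circ f^{-n}$ varies by a bounded factor on each $\F^u_1(x)$. The remaining terms of $\mu_b$ have total mass $O(\log b/b)$. Hence $\mu$ is regular along $\F^u$.

\smallskip
\emph{Step 3: stable partitions.} Cover $M$ by finitely many balls $B(o_a,t_0)$ with $t_0\ll1$. For $t\in[t_0,2t_0]$ let $\mathcal P_t$ be the partition generated by the balls $B(o_a,t)$. Let $\zeta_0(x)$ be the set of points of $\F^s_1(x)$ with the same forward $\mathcal P_t$-itinerary as $x$. The measurable partitions $\zeta_i=f^i\zeta_0$, $i\in\mathbb Z$, become finer as $i$ increases. Let $m_x^i$ be their conditional measures.

Put $\kappa=\max\nu$, fix a large $j$, and let
\[
\mathcal B_l=\{x:\F^s_l(x)\not\subset\zeta_{-j}(x)\}\qquad(l=1,2).
\]
If $x\in\mathcal B_2$, then $|d(f^kx,o_a)-t|\le2\kappa^k$ for some $a$ and some $k\ge j$. For a given $x$, this happens for a set of $t$ of length $O(\kappa^j)$. So we can choose $t=t(b,j)$ with
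\begin{equation}\label{e:bad}
\mu_b(\mathcal B_2)\le C\kappa^j .
\end{equation}
The constants $C_j$ below depend on $j$, but not on $b$ or $t$.

\smallskip
\emph{Step 4: an entropy estimate.} The map $\hat f(x,z)=(fx,z+\phi(x))$ preserves $m\times dz$ on $M\times\mathbb R$. Put
\[
G_n=\big(q(x)\,e^z\,\mathbf 1_{\{z+S_n^*(x)\le0\}}\big)\circ\hat f^{-n},\qquad G=\sum_{n<N}G_n .
\]
Then $\int G_0=1$ and $G\le G_0+G\circ\hat f^{-1}$. The function $G$ is bounded and integrable, and it vanishes for $z>0$. The density of $\mu_b$ is $\varphi(x)=\frac{1+\alpha}\Theta\int G(x,z)e^{\alpha z}dz$.

For $y\in\F^s(x)$ let $\psi(x,y)=\lim_{n\to\infty}(S_n(x)-S_n(y))$, and define
\[
\Pi_iG(x,z)=\int G(y,z+\psi(x,y))\,dm_x^i(y),\qquad g_i=\Pi_iG .
\]
The $\Pi_i$ are the conditional expectations for an increasing sequence of lifted partitions, each sent to the next by $\hat f$. Hence
\[
\Pi_{i-1}g_i=g_{i-1},\qquad g_i\le\Pi_iG_0+g_{i-1}\circ\hat f^{-1}.
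\]
For $|i|\le j$ we have $|\psi|\le C_j$ on the atoms of $\zeta_i$. So $g_i$ vanishes for $z>C_j$, and $\int g_ie^{\alpha z}\le C_j\Theta$. In particular $\int G_0g_i\le C_j\|q\|_\infty\Theta$.

Let $\Phi(t)=(1+t)\log(1+t)-t$. Convexity, the invariance of the measure, and Jensen's inequality give
\begin{align*}
\int\Phi(g_i)-\int\Phi(g_{i-1})&\le\int\Phi'(g_i)\,\Pi_iG_0=\int G_0\log(1+g_i)\\
&\le\log\Big(1+\int G_0g_i\Big)\le C_j\log\Theta .
\end{align*}
On the other hand $\int\Phi'(g_{i-1})(g_i-g_{i-1})=0$ and $\Phi''(t)=1/(1+t)$. So the left side is at least
\[
\int\frac{(g_i-g_{i-1})^2}{2(1+g_i+g_{i-1})}.
\]
By the Cauchy--Schwarz inequality on $\{z\le C_j\}$, we get $\int|g_i-g_{i-1}|e^{\alpha z}\le C_j\sqrt{\Theta\log\Theta}$ for $-j<i\le j$. Define
\[
\varphi_i(x)=\frac{1+\alpha}\Theta\int g_i(x,z)e^{\alpha z}dz=\int\varphi(y)e^{-\alpha\psi(x,y)}dm_x^i(y).
\]
We have shown that, for fixed $j$,
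\begin{equation}\label{e:L1}
\|\varphi_j-\varphi_{-j}\|_{L^1(m)}\to0\qquad(b\to\infty).
\end{equation}

\smallskip
\emph{Step 5: regularity along $\F^s$.} Let $h$ be a continuous test function for \eqref{e:reg}. Let $h_1$ and $h_2$ be the inner integrals on the left and on the right; they are continuous. If $y\in\zeta_{-j}(x)\cap\F^s_1(x)$, then $\varphi_{-j}(y)=e^{\alpha\psi(x,y)}\varphi_{-j}(x)$, and this factor is bounded independently of $j$. The regularity of $m$ therefore gives
\[
\int h_1\varphi_{-j}\,dm\le K'\int h_2\varphi_{-j}\,dm+\|h_1\|_\infty\int_{\mathcal B_1}\varphi_{-j}\,dm,
\]
with $K'$ independent of $h$, $b$ and $j$. By \eqref{e:L1}, we may replace $\varphi_{-j}$ by $\varphi_j$, with an error that vanishes as $b\to\infty$.

The atoms of $\zeta_j$ have diameter $O(\kappa^j)$. Hence $\int h_l\varphi_j\,dm-\int h_l\,d\mu_b\to0$ as $j\to\infty$, uniformly in $b$, for $l=1,2$. An atom of $\zeta_j$ that meets $\mathcal B_1$ lies in $\mathcal B_2$, so $\int_{\mathcal B_1}\varphi_j\,dm\le C\kappa^j$ by \eqref{e:bad}. Letting $b\to\infty$ and then $j\to\infty$ gives $\int h_1\,d\mu\le K'\int h_2\,d\mu$, as required.
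\end{proof}

\subsection{Hyperbolic times and the end of the proof}

Following \cite{ABV}, call $n$ a \emph{hyperbolic time} for $x$ if $S_k(x)-S_n(x)\le\chi(n-k)$ for $0\le k\le n$. Suppose that this holds, and that $x$ lies in an $F$-disc $D$ at distance more than $3\delta e^{-\chi n}$ from $\partial D$. By \eqref{e:pull}, $f^nD$ contains the ball of radius $t\le3\delta$ about $f^nx$. Its preimage $V_n(x,t)\subset D$ has $k$-th image of radius at most $te^{-\chi(n-k)}$. On $V_n(x,t)$ the Jacobian of $f^n$ therefore has bounded distortion, and each $S_k$ with $k\le n$ varies by at most a uniform constant $\Delta$.

We use the following covering fact. Suppose that each point $x$ of a set $U\subset D$ is assigned such a time $n(x)$, and that these times are bounded. Select disjoint sets $V_{n(x_i)}(x_i,\delta)$ greedily, in order of increasing time. Then the sets $V_{n(x_i)}(x_i,3\delta)$ cover $U$. So the selected sets have total volume at least $c|U|$.

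\begin{lemma}\label{l:block}
There is $c_1>0$ such that for every large $t$ there is $N$ with the following property. Every $F$-disc $D$ that is a ball of radius $\delta$ contains disjoint sets $V_{n_i}(x_i,\delta)$, with $n_i\le N$ and total volume at least $c_1|D|$, such that $S_{n_i}\ge t$ on the $i$-th set.
\end{lemma}

\begin{proof}
The concentric ball of radius $\delta/2$ contains a graph of fixed size. These graphs form a $C^1$-precompact family whose limits are $F$-discs. By Proposition~\ref{p:rise} and compactness, there is $N$ such that the open set $\{\max_{n\le N}S_n>t+\Delta\}$ fills at least half of each graph. The first $n$ with $S_n>t+\Delta$ is a hyperbolic time, and it is large when $t$ is large. Now apply the covering fact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Put $Q_n=e^{-\alpha S_n}Z_n\ge1$. We show that $\liminf_nQ_n$ is bounded by a constant almost everywhere. The hypotheses are symmetric under time reversal, and this statement for $f^{-1}$ is the theorem.

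By $k$ successive uses of Lemma~\ref{l:block} and bounded distortion, a fraction at least $c_2^k$ of any set $V_n(x,\delta)$ goes through $k$ consecutive blocks of time starting at time $n$. Each block has length at most $N$ and increases $S$ by at least $t$. The constant $c_2>0$ does not depend on $t$. Fix $t$ with $\lambda:=e^{\alpha t}\ge\max(2,c_2^{-2})$, and let $R_1=\max_{j\le N}\|Q_j\|_\infty$. We have
\[
Q_{n+j}\le e^{-\alpha S_j\circ f^n}Q_n+Q_j\circ f^n ,
\]
so each block takes $Q$ to at most $\lambda^{-1}Q+R_1$. Put $R_0=e^{2\Delta}+2R_1$. If $Q_n(x)\le\lambda^k$, then a fraction at least $\lambda^{-k/2}$ of $V_n(x,\delta)$ satisfies $Q_j\le R_0$ for some $j\in[n,n+kN]$.

Suppose that $\liminf Q_n>e^{2\Delta}R_0$ on a set of positive measure. The measures $m_X$ are absolutely continuous. So there are an $F$-disc $D$, a compact set $D'$ of positive volume in its interior, and a large $n_0$, such that $Q_n>e^{2\Delta}R_0$ on $D'$ for all $n\ge n_0$. For $y\in D$ let $T(y)$ be the first $j\ge n_0$ with $Q_j(y)\le R_0$. For $n\ge n_0$ and $k\ge1$ put
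\[
D_{n,k}=\{x\in D': n\text{ is a hyperbolic time for }x,\ \lambda^{k-1}\le Q_n(x)<\lambda^k\}.
\]
If $x\in D_{n,k}$, then $T\ge n$ on $V_n(x,\delta)$. The covering fact gives
\[
|D_{n,k}|\le C\lambda^{k/2}\,|\{n\le T\le n+kN\}| .
\]
Hence $\sum_{n,k}\lambda^{-k}|D_{n,k}|\le C\sum_k\lambda^{-k/2}(kN+1)<\infty$. So at almost every point of $D'$, the sum of $1/Q_n$ over hyperbolic times is finite.

On the other hand, for each $j$, a maximizer $k$ of $S_k+\chi k$ on $[0,j]$ is a hyperbolic time, and $S_j\le S_k-\chi(j-k)$. So $Z_n\le CZ_n^h$, where $Z_n^h$ is the part of the sum $Z_n$ that comes from hyperbolic times. By Proposition~\ref{p:rise}, $Z_n^h\to\infty$ almost everywhere on $D$. A divergent positive series still diverges when each term is divided by the corresponding partial sum. Therefore the sum of $1/Q_n\ge ce^{\alpha S_n}/Z_n^h$ over hyperbolic times is infinite, a contradiction.
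\end{proof}

\section{Proof of Theorems \ref{t:A} and \ref{t:C}}

\subsection{A coupling criterion}

Write $\tilde d=\min(d,1)$. For $x,x'$ in one unstable manifold, let $d_n(x,x')$ be the largest leaf distance between $f^kx$ and $f^kx'$ for $0\le k\le n$.

Let $X$ be an atom of $\xi$. A random pair $(x,\tau)\in X\times\{0,1,\dots\}$ is \emph{$\Lambda$-adapted} if $x$ has law $m_X$ and the functions $g_n(x)=\Prob(\tau=n\mid x)$ satisfy
\[
|g_n(x)-g_n(x')|\le\Lambda(n+1)^2d_n(x,x')^{\alpha/2}.
\]
This says that $\tau$ is nearly a stopping time.

\begin{lemma}\label{l:crit}
Suppose that for every $\eta>0$ there are $\Lambda$ and a set $\mathcal G$ of atoms, of positive measure, with the following property. For every $T$ there are $N$ and, for all $X,Y\in\mathcal G$, a random triple $(x,y,\tau)\in X\times Y\times\{0,\dots,N\}$, with law measurable in $(X,Y)$, such that
\begin{enumerate}
\item[(i)] $(x,\tau)$ and $(y,\tau)$ are $\Lambda$-adapted;
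\item[(ii)] $\E\tau\ge T$;
\item[(iii)] $\E\sum_{0\le k<\tau}\tilde d(f^kx,f^ky)\le2\eta\,\E\tau$.
\end{enumerate}
Then $f$ is Bernoulli.
\end{lemma}

\begin{proof}
The atoms $X_k=\xi(f^kx)$ form a stationary Markov chain, since each of them determines the earlier ones. A trajectory of the chain determines the point $x$. Since $\bigwedge f^n\xi$ is trivial, $\Prob(X_\ell\in\mathcal G\mid X_0)\to m(\mathcal G)$ in $L^1$ as $\ell\to\infty$. So, given $\eta$, there are a set $\mathcal K$ of atoms of measure more than $1-\eta$, a constant $K$, and an integer $\ell$ with $Ke^{-\chi\ell}\le\eta$, such that for $X\in\mathcal K$:
\begin{itemize}
\item $f^{-k}X$ has leaf diameter at most $Ke^{-\chi k}$ for all $k\ge0$;
\item $\Prob(X_\ell\in\mathcal G\mid X_0=X)\ge m(\mathcal G)/2$.
\end{itemize}
Below, $C_\eta$ denotes constants that do not depend on $T$ or $N$.

\smallskip
\emph{Step 1: stopping times.} Let $(x,\tau)$ be $\Lambda$-adapted. For $j\ge n$ let $g_{n,j}(x)$ be the essential infimum of $g_n$ on $(f^{-j}\xi)(x)$. If $\xi(f^jx)\in\mathcal K$, then
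\begin{equation}\label{e:osc}
g_n(x)-g_{n,j}(x)\le\Lambda(n+1)^2\big(Ke^{-\chi(j-n)}\big)^{\alpha/2}.
\end{equation}
In particular $g_{n,j}$ increases to $g_n$ almost everywhere. Given $x$ and $\tau=n$, choose $\sigma\ge n$ at random with $\Prob(\sigma\le j)=g_{n,j}(x)/g_n(x)$. Then $\Prob(\tau=n,\sigma=j\mid x)$ depends only on $\xi(f^jx)$. Consequently, if we follow $\xi(f^kx)$ up to time $\sigma$ and continue with fresh Markov steps, we obtain the Markov chain.

The right side of \eqref{e:osc} is summable over all pairs $(n,j)$ with $j\ge(1+\eta)n$. Hence
\begin{equation}\label{e:recover}
\E\,\#\{j:\tau\le j<\sigma,\ \xi(f^jx)\in\mathcal K\}\le\eta\,\E\tau+C_\eta .
\end{equation}

\smallskip
\emph{Step 2: the coupling.} We run two chains $X_k,Y_k$. They move independently until both are in $\mathcal G$. Then an \emph{attempt} starts, and we count time from its start. Sample $(x,y,\tau)$, and then the times $\sigma,\sigma'$ of Step 1 for $(x,\tau)$ and $(y,\tau)$. The first chain follows $\xi(f^kx)$ until time $\sigma$, and the second follows $\xi(f^ky)$ until time $\sigma'$. After these times each takes fresh independent steps. At time $\max(\sigma,\sigma')+1$ the attempt is over and the procedure starts again.

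From almost any initial atoms, each marginal is the Markov chain. To see this, allow at most $i$ attempts and argue by induction on $i$. Condition on the data $(x,y,\tau,\sigma,\sigma')$ of the first attempt. By the induction hypothesis, from time $\sigma$ on, the first coordinate is the Markov chain started at $\xi(f^\sigma x)$. Step 1 then applies. The second coordinate is treated in the same way. Finally, only finitely many attempts fit in a bounded interval of time.

Start with $X_0,Y_0$ independent and stationary. Let $x^*,y^*$ be the points determined by the two trajectories. Given $X_0$, the point $x^*$ has law $m_{X_0}$ and $y^*$ has law $m$.

\smallskip
\emph{Step 3: the cost.} Let $\mathcal N$ be the number of attempts started before time $n$. Their times $\tau$ add up to at most $n+N$, so $\E\mathcal N\le(n+N)/T$ by (ii). We bound $\E\sum_{k<n}\tilde d(f^kx^*,f^ky^*)$.

The times $k$ at which one of $X_k,Y_k,X_{k+\ell},Y_{k+\ell}$ is outside $\mathcal K$ contribute at most $4\eta n$. The other times are of three kinds.

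First, $k$ may be among the first $\tau$ times of an attempt. Unless it is among the last $\ell$ of them, $f^kx^*$ and the corresponding iterate of the sampled point $x$ both lie in $f^{-\ell}X_{k+\ell}$. So they are $\eta$-close, and the same holds for $y$. By (iii), these times contribute at most $4\eta(n+N)+\ell\,\E\mathcal N$.

Second, $k$ may be a later time of an attempt. By \eqref{e:recover}, these times contribute at most $2\eta(n+N)+C_\eta\E\mathcal N$.

Third, $k$ may lie outside all attempts. Then an attempt starts in $(k,k+\ell]$ with conditional probability at least $m(\mathcal G)^2/4$. So the expected number of such times is at most $4\ell\,m(\mathcal G)^{-2}(\E\mathcal N+\ell)$.

Altogether,
\[
\limsup_{n\to\infty}\frac1n\,\E\sum_{k<n}\tilde d(f^kx^*,f^ky^*)\le10\eta+C_\eta/T .
\]
Choosing $\eta$ and then $T$, we can make this arbitrarily small.

\smallskip
\emph{Step 4: conclusion.} Let $\mathcal Q$ be a finite partition coarser than $\xi$. Its elements contain compact sets of total measure close to one, and these sets are at positive distance from each other. Both $f^kx^*$ and $f^ky^*$ have law $m$. So Step 3 makes the expected proportion of $k\le n$ with $\mathcal Q(f^kx^*)\ne\mathcal Q(f^ky^*)$ arbitrarily small. The past of $\mathcal Q$ at $x^*$ is determined by $X_0$, and $y^*$ is independent of $X_0$. Thus $\mathcal Q$ is very weak Bernoulli. Let $\mathcal Q$ increase to $\xi$. The corresponding Bernoulli factors increase to the whole system, so $f$ is Bernoulli.
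\end{proof}

\subsection{Construction of the coupling}\label{s:construction}

\begin{proof}[Proof of Theorem \ref{t:C}]
We verify the hypothesis of Lemma~\ref{l:crit}.

\smallskip
\emph{Step 1: contracting segments that start on large unstable discs.} Let
\[
P=\{x:S_{-k}(x)\le\chi k\text{ for all }k\ge0\}.
\]
If $x\in P$, then every $n$ is a hyperbolic time for $f^{-n}x$. By recurrence, for almost every $x$ there are arbitrarily large $n$ for which $W(f^{-n}x)$ contains a ball about $f^{-n}x$ of a radius independent of $n$. Hence, for almost every $x\in P$, the manifold $W(x)$ contains the closed ball $W_\delta(x)$ of radius $\delta$ about $x$. Moreover $f^{-k}$ contracts this ball by $e^{-\chi k}$.

Let $x$ be typical, and let $n$ be one of the times given by Theorem~\ref{t:B}. Since $S_{-j}(x)/j\to0$, there is $n'\ge n$ that maximizes $S_{-j}(x)-\chi j$ over $j\ge n$. Then $f^{-n'}x\in P$. Also $S_{-j}(x)-S_{-n'}(x)\le-\chi(n'-j)$ for $n\le j\le n'$, so
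\[
Z_{n'}(f^{-n'}x)\le Z_n(f^{-n}x)+\sum_{i\ge0}e^{-\alpha\chi i}.
\]
Thus there is $R'\ge2$ such that almost every $x$ has $f^{-n}x\in P\cap\{Z_n<R'\}$ for infinitely many $n$. By the Borel--Cantelli lemma, $\sum_nm(P\cap\{Z_n<R'\})=\infty$. Cover $M$ by finitely many balls of radius much smaller than $(R')^{-p}$ and $\delta^{2/\theta}$. One of them, $U$, satisfies
\[
\sum_nm(U\cap P\cap\{Z_n<R'\})=\infty .
\]
In particular $m(U\cap P)>0$.

Let $o$ be the center of $U$. Let $\omega:M\to[0,1]$ be Lipschitz, equal to $1$ on $B(o,\delta/20)$ and to $0$ outside $B(o,\delta/10)$. Put $R=4R'$. If $W=W_\delta(x)$ with $x\in U\cap P$, then small transverse translates of $W$ cover $U$. Lemma~\ref{l:hol} and Fubini's theorem give, uniformly in $W$ and $n$,
\begin{equation}\label{e:diverge}
|W\cap\{\omega=1,\ Z_n\le R/2\}|\ge c\,m(U\cap\{Z_n<R'\}).
\end{equation}
The right side is not summable in $n$.

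Replace $\xi$ by $f^j\xi$ with $j$ large. Then there are $c_0>0$ and a set $P_0\subset U\cap P$ of positive measure such that, for $x\in P_0$, the atom $X=\xi(x)$ contains $W_\delta(x)$ and $\rho_X\ge2c_0$ on this ball. The functions $1/\rho_X$ are uniformly $\theta$-H\"older on these balls. From now on, constants may depend on $R$, $\omega$ and $c_0$.

Given $\eta$, let $r$ be very small and $\varepsilon=r^{\theta/2}$. By precompactness there is $P_1\subset P_0$, of positive measure, whose discs are pairwise $r$-close after trimming near the boundary. Let $\mathcal G$ be the set of atoms $X$ with $m_X(P_1)>0$. In each of them choose, measurably, one disc $W_\delta(x)$ with $x\in P_1$.

\smallskip
\emph{Step 2: the triple.} Let $X,Y\in\mathcal G$, with discs $W,W'$. Apply Lemma~\ref{l:hol} with a large multiple of $R$, so that $H_{n+1}$ and $H'_{n+1}$ are defined wherever $Z_n\le8R$. Define
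\[
a_n=c_0\,(\omega-Z_n/R)^+\ \text{ on }W,\qquad a_n'=(H_n)_*a_n\ \text{ on }W'.
\]
Here $(H_n)_*$ denotes the push-forward of densities, and both functions are extended by zero to the atoms. Thus $a'_n=(a_n\circ H'_n)\Jac H'_n$, and $a_n'$ vanishes unless $Z_n\le2R$. For $n\ge1$ put $h_n=a_{n-1}-a_n\ge0$ and $h'_n=a'_{n-1}-a'_n$. These two functions have the same integral. We claim that
\begin{equation}\label{e:match}
|h'_{n+1}-(H_n)_*h_{n+1}|\le\eta\,(H_n)_*h_{n+1}\qquad(n\ge0).
\end{equation}

Let $y\in W'$ with $Z_n(y)\le2R$; at other points both sides vanish. Put $x=H'_ny$, $x'=H'_{n+1}y$ and $s=e^{\alpha S_n(y)}$. At $y$, the difference on the left of \eqref{e:match} equals
\[
a_{n+1}(x)\Jac H'_n(y)-a_{n+1}(x')\Jac H'_{n+1}(y).
\]
By Lemma~\ref{l:hol}(c), the two Jacobians differ by $O(\varepsilon s)$, and so do the values of $\omega-Z_{n+1}/R$ at $x$ and $x'$. Hence the difference is $O(\varepsilon s)$, and it vanishes unless $\omega(x)-Z_{n+1}(x)/R\ge-C\varepsilon s$. In that case
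\[
h_{n+1}(x)\ge c_0\big(e^{\alpha S_{n+1}(x)}/R-C\varepsilon s\big)\ge cs .
\]
This proves \eqref{e:match} for small $r$. In particular
\begin{equation}\label{e:hsmall}
0\le h'_n\le Ce^{\alpha S_n}.
\end{equation}

Given $N$, we have decompositions into nonnegative terms
\begin{align*}
\rho_X&=(\rho_X-a_0)+h_1+\dots+h_{N-1}+a_{N-1},\\
\rho_Y&=(\rho_Y-a'_0)+h'_1+\dots+h'_{N-1}+a'_{N-1}.
\end{align*}
Number the terms $0,\dots,N$. Corresponding terms have equal mass. Choose $\tau=n$ with probability equal to the mass of the $n$-th term, and let $x$ and $y$ be distributed according to the normalized $n$-th terms. For $n\ge1$, by \eqref{e:match} and the definition of $a'_{N-1}$, we can do this so that $y=H_{n-1}x$ with conditional probability at least $1-\eta$. If $\varepsilon\le\eta$, Lemma~\ref{l:hol}(a) gives (iii). Moreover $\E\tau=\sum_{n<N}\int_Wa_n$. By \eqref{e:diverge} this tends to infinity with $N$, uniformly in $X$ and $Y$. This gives (ii).

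\smallskip
\emph{Step 3: adaptedness.} The functions $g_n$ are the terms above divided by $\rho_X$ or $\rho_Y$. So it suffices to show that $a_n$ and $a'_n$ are $\alpha/2$-H\"older for $d_n$, with constant $C(n+1)^2$. For $a_n$ this follows from the bound $|S_k(x)-S_k(x')|\le Cn\,d_n(x,x')^\theta$ for $k\le n$. For $a'_0$ it is clear. Since $a'_n=a'_0-h'_1-\dots-h'_n$, it remains to show that
\begin{equation}\label{e:holder}
|h'_n(y)-h'_n(y')|\le C(n+1)t^{\alpha/2},\qquad t=d_n(y,y').
\end{equation}
We may assume that $(n+1)t^{\alpha/2}$ is small and that $h'_n(y)>h'_n(y')\ge0$. Then $Z_{n-1}(y)\le2R$. If $e^{S_n(y)}\le t^{1/2}$, then \eqref{e:hsmall} gives \eqref{e:holder}.

Otherwise, join $f^ny$ to $f^ny'$ by a leaf path of length at most $2t$. By \eqref{e:pull}, its preimage at time $k$ has length at most $2te^{S_k(y)-S_n(y)}\le Ct^{1/2}$. So the path at time $0$ lies in $W'\cap\{Z_{n-1}\le4R\}$. For $i\in\{n-1,n\}$, the local projection $f^iH'_if^{-i}$ at most doubles lengths. Using \eqref{e:pull} again, we get $d_i(H'_iy,H'_iy')\le Ct^{1/2}$. In the formula \eqref{e:jac} for $\Jac H_i'$, each of the $2i+1$ factors is a H\"older function of the points of the two orbits. Hence $|a'_i(y)-a'_i(y')|\le C(n+1)t^{\theta/2}$, and \eqref{e:holder} follows.

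Thus (i) holds with $\Lambda$ independent of $N$. By Lemma~\ref{l:crit}, $f$ is Bernoulli.
\end{proof}

\subsection{Derived from Anosov diffeomorphisms}

\begin{lemma}\label{l:lef}
A dominated zero line of a $C^2$ derived from Anosov diffeomorphism is not neutral.
\end{lemma}

\begin{proof}
Suppose that $L$ is neutral. Pass to a cover of degree at most two, which is again a torus, and to the square of the map. Then $f$ preserves an orientation of $L$, and its linearization $A$ is still hyperbolic. At a fixed point $x$ we have $Df|L=1$. By domination, the other eigenvalues are off the unit circle.

A local center manifold at $x$ is a $C^1$ curve $I$ that contains all nearby fixed points. Suppose that some $y\in I$ close to $x$ is not fixed. Then the forward or the backward iterates of the arc $[y,fy]$ stay in $I$, close to $x$, and their lengths tend to zero. But vectors tangent to $I$ are comparable to their $L$-components, so this contradicts neutrality. Hence the fixed point set is a compact $C^1$ curve tangent to $L$, possibly empty or disconnected.

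Let $\mathcal X$ be a smooth vector field with positive $L$-component, and let $\mathcal X^t$ be its flow. Suppose that $fy=\mathcal X^ty$ has solutions for arbitrarily small $t>0$. Write $y=\exp_xv$, where $x$ is a nearest fixed point. Then $v\to0$ as $t\to0$, $v\perp L(x)$, and
\[
(Df(x)-\mathrm{Id})v+O(|v|^2)=t\mathcal X(x)+o(t).
\]
It follows that $|v|=O(t)$. The $L$-component of the left side is then $O(t^2)$, while that of the right side is at least $ct$. So $\mathcal X^{-t}\circ f$ has no fixed point for small $t>0$. This is impossible, since its Lefschetz number is $\det(\mathrm{Id}-A)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
The map is Kolmogorov by \cite{BW}. If no exponent vanishes, it is Bernoulli by \cite{Pe}. Otherwise it has a dominated zero line. Under (1) this is one of the given lines, and under (2) it is provided by \cite{Cr}. By Lemma~\ref{l:lef} the line is not neutral, so Theorem~\ref{t:C} applies.
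\end{proof}

\section{An example}\label{s:example}

We adapt the construction of Ponce and Tahzibi \cite{PT}. For large $k$ let
\[
B=\begin{pmatrix}0&0&1\\0&1&-1\\-1&-1&k\end{pmatrix}.
\]
Its characteristic polynomial is $\lambda(\lambda-1)(\lambda-k)-1$. The eigenvalues satisfy $\lambda_s\sim1/k$, $1-\lambda_c\sim1/k$ and $\lambda_u\sim k$. Put $\ell(x)=x_1+x_2+x_3$, and normalize the eigenvectors by $\ell=1$. They converge to the standard basis as $k\to\infty$.

Let $A$ be a nonzero power of $B$, with middle and top eigenvectors $e_c,e_u$. For $0\le t\le1/2$ put
\[
g_{A,t}(x)=A\Big(x+\frac t{2\pi}\sin(2\pi\ell(x))\,(e_u-e_c)\Big).
\]
These maps preserve volume, the plane field spanned by $e_c$ and $e_u$, and a common narrow cone about $e_u$ in that plane. So any sequence of them is partially hyperbolic. The determinant on the plane is constant. Hence, in a suitable norm, the center derivative is
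\[
\frac{\lambda_c(A)}{1+t(1+s)\cos2\pi\ell(x)},\qquad s=O(1/\lambda_u(A)),
\]
where $e_u+se_c$ spans the unstable direction.

The integrated center exponent of $g_{B,t}$ is negative at $t=0$. For each fixed $t>0$ it is positive when $k$ is large, by Jensen's inequality. So it vanishes at some $t_0$ with $c/k\le t_0=o(1)$.

Choose a negative power $A$ of $B$ with $1.1<\lambda_c(A)<1.2$. Then $1/\lambda_u(A)=o(t_0)$. Define $t_1$ by $1+t_1=\lambda_c(A)(1+t_0/4)$. Let $t:\T^3\to[0,t_1]$ be smooth, supported in $\{\cos2\pi\ell>3/4\}$, with $t(0)=t_1$. Set
\[
f(x,y)=\big(g_{B,t_0}(x),\,g_{A,t(x)}(y)\big)\qquad\text{on }\T^6 .
\]
On the support of $t$, the center derivative is at most $(1+t_0/2)^{-1}$ in the base and at least $(1+t_0/3)^{-1}$ in the fiber. Off the support, these derivatives are $1+o(1)$ and $\lambda_c(A)$. The strong rates tend to $0$ and $\infty$ with $k$. Since $Df$ is block triangular, $f$ is a volume preserving, center bunched derived from Anosov diffeomorphism. Its center is a dominated sum of two lines, and the lower line has exponent zero.

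Both lines are contracted at the fixed point $(0,0)$. So $f$ has no partially hyperbolic splitting with one dimensional center.

Finally, neither the base map nor the map on the invariant fiber over $0$ is Anosov. The first has a zero exponent, and the second has a fixed point whose index differs from that of $A$. Both are therefore accessible \cite{HS}. Strong leaves of $f$ project onto strong leaves of the base, so every point can be joined to the fiber over $0$. Hence $f$ is accessible, and it is Bernoulli by Theorem~\ref{t:A}.

\begin{thebibliography}{99}

\bibitem{ABV} J. F. Alves, C. Bonatti and M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, Invent. Math. 140 (2000).

\bibitem{At} G. Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) 13 (1976).

\bibitem{ACW} A. Avila, S. Crovisier and A. Wilkinson, \emph{$C^1$ density of stable ergodicity}, Adv. Math. 379 (2021).

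\bibitem{BW} K. Burns and A. Wilkinson, \emph{On the ergodicity of partially hyperbolic systems}, Ann. of Math. 171 (2010).

\bibitem{Cr} S. Crovisier, \emph{Partial hyperbolicity far from homoclinic bifurcations}, Adv. Math. 226 (2011); arXiv:0809.4965.

\bibitem{DKN} B. Deroin, V. Kleptsyn and A. Navas, \emph{On the question of ergodicity for minimal group actions on the circle}, Mosc. Math. J. 9 (2009).

\bibitem{Dol} D. Dolgopyat, \emph{On dynamics of mostly contracting diffeomorphisms}, Comm. Math. Phys. 213 (2000).

\bibitem{DKR} D. Dolgopyat, A. Kanigowski and F. Rodriguez Hertz, \emph{Exponential mixing implies Bernoulli}, Ann. of Math. 199 (2024).

\bibitem{DK} C. Dong and A. Kanigowski, \emph{Bernoulli property for certain skew products over hyperbolic systems}, arXiv:1912.08132.

\bibitem{DQ} C. Dong and Q. Qiao, \emph{Bernoulli property for skew products of exponentially mixing systems over Anosov bases}, arXiv:2610.26018.

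\bibitem{Dou} M. Doucette, \emph{The Bernoulli property for $PSL_2\mathbb R$ skew products over exponentially mixing base}, arXiv:2609.08017.

\bibitem{GS} S. Gan and Y. Shi, \emph{Rigidity of center Lyapunov exponents and $su$-integrability}, Comment. Math. Helv. 95 (2020).

\bibitem{GHL} V. Goverse, A. J. Homburg and J. Lamb, \emph{Intermittent two-point dynamics at the transition to chaos for random circle endomorphisms}, arXiv:2503.08244.

\bibitem{HS} A. Hammerlindl and Y. Shi, \emph{Accessibility of derived-from-Anosov systems}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{HU} A. Hammerlindl and R. Ures, \emph{Ergodicity and partial hyperbolicity on the 3-torus}, Commun. Contemp. Math. 16 (2014).

\bibitem{Ha} B. Hasselblatt, \emph{Problems in dynamical systems and related topics}, in Dynamics, Ergodic Theory, and Geometry, MSRI Publ. 54, Cambridge Univ. Press, 2007.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

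\bibitem{HK} A. J. Homburg and C. Kalle, \emph{Iterated function systems of affine expanding and contracting maps on the unit interval}, arXiv:2207.09987.

\bibitem{KRV} A. Kanigowski, F. Rodriguez Hertz and K. Vinhage, \emph{On the non-equivalence of the Bernoulli and K properties in dimension four}, J. Mod. Dyn. 13 (2018).

\bibitem{Ka} A. Katok, \emph{Smooth non-Bernoulli K-automorphisms}, Invent. Math. 61 (1980).

\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, \emph{A proof of the estimation from below in Pesin's entropy formula}, Ergodic Theory Dynam. Systems 2 (1982).

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms, I}, Ann. of Math. 122 (1985).

\bibitem{Or} D. Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale Univ. Press, 1974.

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Geodesic flows are Bernoullian}, Israel J. Math. 14 (1973).

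\bibitem{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976).

\bibitem{Pe} Ya. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys 32 (1977).

\bibitem{Po} G. Ponce, \emph{Ergodic properties of partially hyperbolic diffeomorphisms with topological neutral center}, arXiv:1906.05396.

\bibitem{PT} G. Ponce and A. Tahzibi, \emph{Central Lyapunov exponent of partially hyperbolic diffeomorphisms of $\T^3$}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem{PTV} G. Ponce, A. Tahzibi and R. Var\~ao, \emph{On the Bernoulli property for certain partially hyperbolic diffeomorphisms}, Adv. Math. 329 (2018); arXiv:1603.08605.

\bibitem{Yo} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999).

\end{thebibliography}

\end{document}
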